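\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pre}{Pre}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pre-images of Bounded Degree]{On the Number of Iterated Pre-images of Bounded Degree Under Quadratic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

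\begin{abstract}
Faber, Hutz, and Stoll showed that, for all but finitely many rational $c$, the origin has at most six rational iterated pre-images under $x\mapsto x^2+c$. We find the optimal bound of this kind for every algebraic base point and in every degree. Let $k$ be a number field and $a\in k$. For all but finitely many algebraic $c$, an extension of $k$ of degree at most $D$ that contains $c$ contains at most $6+2\lfloor\log_2D\rfloor$ iterated pre-images of $a$, and this number is attained infinitely often. For four explicit values of $a$, the constant $6$ must be replaced by $8$ or $10$. The result follows from a sharp lower bound for the degree of the splitting field of an iterate. We also show that the critical values of all the polynomials describing the critical orbit are distinct.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\subset\Qbar$ be a number field and let $a\in k$. For $c\in\Qbar$, put $f_c(x)=x^2+c$ and write $f_c^N$ for the $N$th iterate. Given a finite extension $K$ of $k$ containing $c$ and an integer $B\geq1$, consider the set of \textbf{iterated pre-images of $a$ of degree at most $B$}:
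\[
\Pre_B(c,K)=\{x\in\Qbar : [K(x):K]\leq B \text{ and } f_c^N(x)=a\text{ for some }N\geq1\}.
\]
We ask how large it can be when the degree of $K$ is bounded. Define
\[
\kappa_k(B,D,a)=\sup_{c}\ \max_{K}\ \#\Pre_B(c,K),\qquad
\bar\kappa_k(B,D,a)=\limsup_{c}\ \max_{K}\ \#\Pre_B(c,K),
\]
where $c$ runs over the algebraic numbers of degree at most $D$ over $k$, and $K$ over the extensions of $k(c)$ with $[K:k]\leq D$. Thus $\bar\kappa$ is the best bound that holds for all but finitely many $c$. Our starting point is the following result of Faber, Hutz, and Stoll.

\begin{thm}[{\cite[Thm.~1.2]{FHS}}]\label{Thm: FHS}
$\bar\kappa_\QQ(1,1,0)=6$.
\end{thm}

They also proved $\kappa_\QQ(1,1,0)=6$ under standard conjectures on $L$-series, and Sano \cite{Sano} has since done so unconditionally. Hutz, Hyde, and Krause \cite[Thm.~1.3]{HHK} treated other base points, still with $B=D=1$. Let $\cA$ be the set of roots of
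\[
256a^3+368a^2+104a+23,
\]
which are the critical values of $c\mapsto f_c^3(0)$. They showed that $\bar\kappa_k(1,1,a)$ is $10$ for $a=-1/4$, is $6$ or $8$ for $a\in\cA$, and is $6$ otherwise, apart from an undetermined finite set of $a$ where it may drop to $4$. For general $B$ and $D$, it follows from \cite[Thm.~1.3]{FHIJMTZ} that $\bar\kappa_k(B,D,a)\leq16BD-2$, provided that $a$ is not a critical value of $c\mapsto f_c^N(0)$ for any $N\leq 4+\log_2(BD)$.

Here we compute $\bar\kappa$ in all cases. Set
\[
m(a)=\begin{cases}5&\text{if }a=-1/4,\\ 4&\text{if }a\in\cA,\\ 3&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{Thm: Main}
For every number field $k$, every $a\in k$, and all integers $B,D\geq1$,
\[
\bar\kappa_k(B,D,a)=2^{\lfloor\log_2B\rfloor+1}\bigl(\lfloor\log_2D\rfloor+m(a)+1\bigr)-2.
\]
In particular, $\bar\kappa_k(1,D,0)=6+2\lfloor\log_2D\rfloor$.
\end{thm}

When $B=D=1$, this settles the two cases left open in \cite{HHK}: the value on $\cA$ is $8$, and the value $4$ never occurs. Each individual $c$ has only finitely many pre-images of bounded degree \cite[\S4]{FHIJMTZ}, so the theorem also shows that $\kappa_k(B,D,a)$ is finite without the restriction on $a$ made in \cite[Thm.~1.2]{FHIJMTZ}. For the growth of gonality and uniform boundedness in general families, see Ji and Xie \cite{JX}; our concern is with exact values.

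The splitting field of $f_c^N(x)-a$ is obtained from $k(c)$ by extracting $2^N-1$ square roots. We deduce Theorem~\ref{Thm: Main} from the fact that very few of them can be redundant.

\begin{thm}\label{Thm: Galois}
Fix $k$, $a\in k$, and $N\geq3$. For all but finitely many $c\in\Qbar$,
\[
\bigl[k\bigl(c,f_c^{-N}(a)\bigr):k\bigr]\geq 2^{2^N-1-m(a)}.
\]
Equality holds for infinitely many $c\in k$.
\end{thm}

For example, for each $N$ and all but finitely many $c\in\QQ$, the Galois group of $f_c^N$ has index at most $8$ in the automorphism group of the binary tree of height $N$.

No base point is excluded in these theorems, so we must control the singular pre-image curves. By \cite[Prop.~2.1]{FHIJMTZ}, the curve $f_c^N(x)=a$ is singular exactly when $a$ is a critical value of $c\mapsto f_c^M(0)$ for some $M\leq N$. The count in the next result was verified in \cite[\S2]{FHIJMTZ} for $N\leq6$ and suspected there in general.

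\begin{thm}\label{Thm: Critical}
Every critical point $c_0$ of a polynomial $c\mapsto f_c^N(0)$ is simple, and the critical value $f_{c_0}^N(0)$ determines both $N$ and $c_0$. Hence the curve $f_c^N(x)=a$ is singular for exactly $2^N-N-1$ values $a\in\Qbar$.
\end{thm}

The finitely many exceptional parameters in Theorem~\ref{Thm: Main} cannot be dispensed with: the formula is false for $\kappa_\QQ(1,D,0)$ whenever $D\geq8$ (Remark~\ref{Rem: Chebyshev}). We use a theorem of Faltings that does not locate these parameters, and we obtain no explicit upper bound for $\kappa$ itself. In particular, we do not reprove Sano's theorem.

After describing the parallel with modular curves, we prove Theorem~\ref{Thm: Critical} in \S\ref{Sec: Critical} by a $2$-adic calculation. In \S\ref{Sec: Geometry} we study the Galois closures of the pre-image curves, and in \S\ref{Sec: Abelian} we exclude abelian families of divisors of small degree on them. The examples that show sharpness are constructed in \S\ref{Sec: Third}, and Theorems~\ref{Thm: Main} and~\ref{Thm: Galois} are proved in \S\ref{Sec: Higher}. No step requires machine computation.

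\section{The modular curve analogy}

If $f_c$ plays the role of multiplication by $2$ on an elliptic curve, then $f_c^{-N}(a)$ corresponds to the $2^N$-torsion. The curve $X_N$ on which all $N$th pre-images become rational corresponds to the modular curve $X(2^N)$. Abramovich \cite{Abramovich} proved that the gonality of a modular curve is at least a constant times its degree over the $j$-line. Frey \cite{Frey} showed that a curve with infinitely many points of degree $d$ has gonality at most $2d$. Together these results bound the index of the mod $2^N$ Galois representation linearly in the degree of the field, outside finitely many $j$-invariants.

Theorem~\ref{Thm: Galois} is a statement of this kind with the best possible constant. For most base points, gonality and Frey's inequality would suffice to prove it. For $a=0$ they do not: they lose a factor of two, because a subcover of degree $8$ of the $c$-line has genus zero. Recovering that loss is the purpose of \S\ref{Sec: Abelian}.

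\section{The critical values of $f_c^N(0)$}\label{Sec: Critical}

Write $P_N(c)=f_c^N(0)$, so that $P_0=0$ and $P_{N+1}=P_N^2+c$. Fix an embedding of $\Qbar$ in $\Qbar_2$. Let $v$ be the valuation with $v(2)=1$, let $\OO$ be its valuation ring, and let $\mm$ be the maximal ideal. Congruences between polynomials are meant coefficientwise.

The recursion $P'_{j+1}=1+2P_jP_j'$ gives
\[
P_N'=\sum_{j=0}^{N-1}2^jP_{N-1}\cdots P_{N-j}.
\]
The $j$th term is $2^j$ times a monic polynomial of degree $2^{N-1}-2^{N-1-j}$. So the Newton polygon of $P_N'$ has segments of height $1$ and lengths $2^{N-2},\dots,2,1$. For each $r=1,\dots,N-1$ there is therefore one irreducible factor over $\QQ_2$ of degree $e=2^{r-1}$, with roots of valuation $-1/e$, and there are no other factors. We say that these roots have \textbf{type} $r$. For such a root $c_0$,
\begin{equation}\label{Eq: valuations}
v(P_j(c_0))=-2^{j-r}\qquad(j\geq1).
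\end{equation}

\begin{lem}\label{Lem: Distinct}
The polynomial $P_N$ takes distinct values at distinct roots of $P_N'$.
\end{lem}

\begin{proof}
Suppose that $c_0$ and $c_1=c_0+t$ are roots with $t\neq0$ and $P_N(c_0)=P_N(c_1)$. By \eqref{Eq: valuations} they have the same type $r$, so $r\geq2$. Put
\[
z_j=P_j(c_0),\quad w_j=P_j'(c_0),\quad w=w_{r+1},\quad \xi=2z_r,\quad\eta=2z_{r-1},\quad\zeta=2z_{r-2}.
\]
Then $v(\xi)=0$ and $v(\eta)=1/2$, while $v(\zeta)=3/4$ if $r\geq3$ and $\zeta=0$ if $r=2$. For $j\geq r+1$ we have $v(2z_j)\leq-1$. Since $w_{j+1}=1+2z_jw_j$ and $w_N=0$, descending induction gives $w_j\in2\OO$ for $r+1\leq j\leq N$. The relations $\xi w_r=w-1$ and $w_r\equiv1+\eta\pmod2$ now yield
\begin{equation}\label{Eq: xi}
\xi\equiv1+\eta\pmod 2.
\end{equation}
If $N=r+1$, then $w=0$. Otherwise $w=2(w_{r+2}-1)/(\xi^2+4c_0)\equiv2\pmod4$.

Let $d_j(x)=P_j(c_0+x)-z_j$. As $d_{j+1}=d_j^2+2z_jd_j+x$, the polynomials $d_1,\dots,d_{r+1}$ are monic with coefficients in $\OO$. Write
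\[
g(x)=d_{r+1}(x)-wx=\sum_{i\geq2}b_ix^i .
\]
We first claim that
\begin{equation}\label{Eq: double root}
t\in\OO,\qquad g(t)\in8t^2\OO,\qquad g'(t)\in8t\OO.
\end{equation}
By \eqref{Eq: xi}, applied to both $c_0$ and $c_1$, the monic polynomial $d_r-d_{r-1}$ takes an integral value at $t$. Hence $t\in\OO$. Put $s_j=P_j(c_0)+P_j(c_1)$, so that $d_{j+1}(t)=s_jd_j(t)+t$. Starting from $d_{r+1}(t)\in\OO$, induction shows that $v(d_j(t))>v(2z_j)$, and so $v(s_j)=v(2z_j)\leq-1$, for all $j\geq r+1$. The quotients $q_j=d_j(t)/t$ satisfy $q_N=0$ and
\[
q_{j+1}=1+s_jq_j,\qquad q_{j+1}-w_{j+1}=s_j(q_j-w_j)+tq_jw_j.
\]
By descending induction, $q_j\in2\OO$ and $q_j\equiv w_j\pmod{8t}$ for $r+1\leq j\leq N$. By symmetry, $q_j\equiv P_j'(c_1)\pmod{8t}$ as well. Taking $j=r+1$ proves \eqref{Eq: double root}.

Suppose $r=2$. Then $g=x^2\bigl((x+2c_0+1)^2+\xi\bigr)$. By \eqref{Eq: double root}, $t+2c_0+1$ is a unit and $2t(t+2c_0+1)\in8\OO$. Thus $t\in4\OO$, and so $b_2\in4\OO$. But $b_2=1+3\xi\equiv\eta\pmod2$, a contradiction.

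Now suppose $r\geq3$, so that $e\geq4$. We will compare the Newton polygons of $g$ and $g'$. Abbreviate $\alpha_i=d_{r-i}$ for $i=0,1,2$. The congruence $d_j\equiv x+x^2+x^4+\dots+x^{2^{j-1}}$ holds modulo $\zeta$ for $1\leq j<r$, and modulo $\eta$ for $j=r$. In particular $\alpha_1-\alpha_2\equiv x^{e/2}\pmod\zeta$. Setting $u=\alpha_0-\alpha_1$ and $\lambda=\xi+1-\eta\in2\OO$, the recursion gives
\begin{align}
u&=\alpha_1^2-\alpha_2^2+\eta\alpha_1-\zeta\alpha_2\equiv x^e+2x^{e/2}\alpha_2+\eta\alpha_1-\zeta\alpha_2\pmod{2\eta},\label{Eq: u}\\
d_{r+1}&=u^2+2u\alpha_1+\eta u+\lambda\alpha_0.\label{Eq: d}
\end{align}
It follows that $g\equiv x^{2e}+\eta x^e\pmod2$.

For the terms of low degree, we work modulo $\fa=\{z:v(z)>3/2\}$, which contains $4c_0$. We have $\eta^2\equiv2\xi\equiv2+2\eta$, $\zeta^2\equiv2\eta$, and $w_r\equiv1+\eta+\eta\zeta$. Thus $w_r^2\equiv-1$, so $\xi\equiv(1-w)w_r$ and $\lambda\equiv\eta\zeta+2-w-w\eta$. Modulo $(\fa,x^e)$, the four terms of \eqref{Eq: d} are
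\[
\eta^2\alpha_1^2+2\eta\alpha_2^2,\qquad 2\eta\alpha_1^2,\qquad 2\eta x^{e/2}\alpha_2+\eta^2\alpha_1-\eta\zeta\alpha_2,\qquad \eta\zeta\alpha_1+(2-w-w\eta)\alpha_0.
\]
Since $\alpha_1^2+\alpha_1\equiv x+x^e$ and $\alpha_1^2+\alpha_2^2\equiv x^e$ modulo $\zeta$, their sum is
\[
d_{r+1}\equiv\eta^2x+\eta\zeta x^{e/2}+2\eta x^{e/2}\alpha_2+(2-w-w\eta)\alpha_0\pmod{(\fa,x^e)}.
\]
The coefficient of $x^2$ in $\alpha_0$ is a unit. So $v(b_2)=1$ if $w=0$. If $w\neq0$, then $v(b_{e/2})=5/4$, all other $b_i$ with $i<e$ have valuation at least $3/2$, and $v(b_2)=3/2$ when $e\geq8$. In every case the Newton polygon of $g$ has vertices $(2,v(b_2))$, $(e,1/2)$, and $(2e,0)$. By \eqref{Eq: double root}, $t$ becomes a root of $g$ after $b_2$ is changed by an element of $8\OO$. Hence
\begin{equation}\label{Eq: first slopes}
v(t)=\frac1{2e}\qquad\text{or}\qquad v(t)=\frac{v(b_2)-1/2}{e-2}.
\end{equation}

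Next put $E_j=(d_j'-w_j)/2$, so that $E_{j+1}=w_jd_j+(2z_j+2d_j)E_j$. Using \eqref{Eq: xi} and \eqref{Eq: u}, we find
\[
g'/2=E_{r+1}\equiv(1+\eta)\bigl(\alpha_0+(1+\zeta)\alpha_1+\eta\alpha_2\bigr)\equiv(1+\eta)\bigl(x^e+(\eta+\zeta)x^{e/2}\bigr)\pmod2.
\]
This polynomial has constant term $0$ and linear coefficient $b_2$, and its value at $t$ lies in $4t\OO$. So either $v(t)=1/e$ or $v(t)\geq1/(e-2)$, and in the second case equality requires $v(b_2)=1$. This is compatible with \eqref{Eq: first slopes} only if $e=4$ and $w=0$, that is, only if $r=3$ and $N=4$.

The same conclusion applies to every conjugate of the pair $(c_0,c_1)$ over $\QQ$. Thus all conjugates of $c_0$ have type $3$, and $P_4'$ has a factor of degree $4$ over $\QQ$. However,
\[
P_4'=8c^7+28c^6+36c^5+30c^4+20c^3+6c^2+2c+1\equiv-(c^2+c-1)(c^5+c^4+c^2+1)\pmod3,
\]
and both factors are irreducible modulo $3$.
\end{proof}

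\begin{proof}[Proof of Theorem~\ref{Thm: Critical}]
The factorization of $P_N'$ over $\QQ_2$ shows that its roots are simple. If $c_0$ has type $r$ and $a=P_N(c_0)$, then $[\QQ_2(a):\QQ_2]=2^{r-1}$ by Lemma~\ref{Lem: Distinct}, and $v(a)=-2^{N-r}$. So $a$ determines $N$, and then $c_0$. Finally, $\sum_{M=2}^N(2^{M-1}-1)=2^N-N-1$.
\end{proof}

Now fix $a$. Call a root of $P_N-a$ \textbf{new} if it is simple and is not a root of $P_M-a$ for any $1\leq M<N$. Let $\nu_N$ be the number of roots that are not new, counted with multiplicity, and put $\eps_N=\nu_N/2^{N-1}$.

\begin{lem}\label{Lem: New roots}\mbox{}
\begin{enumerate}[\textup(a\textup)]
\item If $v(a)<0$, then $\nu_N=0$ unless $a$ is a critical value of $P_N$. This happens for at most one $N$, and then $\nu_N=2$.
\item If $v(a)\geq0$, then every $P_N-a$ is separable.
\item If $a=0$, then $(\nu_1,\dots,\nu_6)=(0,1,1,2,1,5)$, and $\nu_N<2^{\lfloor N/2\rfloor}$ for all $N$.
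\item If $v(a)\geq0$ and $a\neq0$, then $\nu_1=\nu_2=0$ and $\nu_3,\nu_4\leq1$, and $\eps_N+\eps_{N-1}/2\leq3/16$ for $N\geq5$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v(a)<0$, the roots of $P_N-a$ have valuation $v(a)/2^{N-1}$, so (a) follows from Theorem~\ref{Thm: Critical}. If $v(a)\geq0$, the roots are integral and distinct modulo $\mm$ because $P_N'\equiv1\pmod 2$. (This is Gleason's argument.) For $a=0$, the roots that are not new are the parameters for which the exact period of $0$ is a proper divisor of $N$. There are $1,1,3$ parameters of exact period $1,2,3$, and at most $2^{p-1}$ of period $p$. This gives (c).

For (d), note that a common root of $P_N-a$ and $P_M-a$ is a root of $P_N-P_M$. We have
\begin{gather*}
P_2-P_1=c^2,\qquad P_3-P_1=c^2(c+1)^2,\qquad P_3-P_2=c^3(c+2),\\
P_4-P_1=c^2(c^3+2c^2+c+1)^2,\qquad P_4-P_2=c^3(c+1)^2(c+2)(c^2+1),\\
P_4-P_3=c^4(c+2)(c^3+2c^2+2c+2).
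\end{gather*}
Thus $\nu_2=0$, and for $N=3$ the only pairs $(a,c)$ with $a\ne0$ are $(-1,-1)$ and $(2,-2)$. For $N=4$ there are four possibilities: $v(a)=0$ and $c=a$; $a=2$ and $c=-2$; $v(a)=1/2$ and $c=a+1$; or $v(a)=1/3$ and $c=a-a^2$. Hence $\nu_3,\nu_4\leq1$.

Modulo $\mm$, the $P_N$ are the commuting additive polynomials $c+c^2+\dots+c^{2^{N-1}}$, and $P_N-P_M=P_{N-M}^{2^M}$ for $M<N$. The kernels of $P_M$ and $P_N$ therefore meet in the kernel of $P_{\gcd(M,N)}$. So $P_M-a$ and $P_N-a$ have at most $2^{\gcd(M,N)-1}$ common roots. Summing over $M$ gives $\nu_7\leq6$, $\nu_8\leq16$, $\nu_9\leq14$, and in general $\nu_N\leq2^{\lfloor N/2\rfloor+1}$.

If $a\in\mm$, the reductions of the roots in question lie in the kernels of the $P_p$ with $p$ a proper divisor of $N$. So $\nu_5\leq1$ and $\nu_6\leq5$. Suppose $a\notin\mm$. A common root $c$ satisfies $P_p(c)\in\mm$ for $p=N-M$. Hence $p\nmid N$ and $P_p(a)\in\mm$, and the latter cannot hold for two consecutive $p$. So $\nu_5\leq2$ and $\nu_6\leq3$. In all cases $\nu_N+\nu_{N-1}\leq3\cdot2^{N-5}$ for $N\geq5$, which is the assertion.
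\end{proof}

Define $\gamma_N=\frac14\min_{1\leq M\leq N}(1-\eps_M)$, where $M=2$ is omitted if $a=-1/4$. The next statement is read off from the lemma.

\begin{cor}\label{Cor: Numerical}
We always have $\gamma_N\geq1/8$, and $\gamma_N=1/4$ if $a=-1/4$. Suppose that $m(a)=3$ and $N\geq3$. Then $\eps_N\leq1/4$. If moreover $a\neq0$, then
\begin{enumerate}[\textup(a\textup)]
\item $\eps_N\leq\gamma_{N-1}$;
\item if $\eps_N>0$ and $\gamma_{N-1}<1/4$, then $N\geq4$ and $\eps_N+\eps_{N-1}/2\leq\gamma_{N-2}$.
\end{enumerate}
\end{cor}

\section{The geometry of $X_N$}\label{Sec: Geometry}

In this section and the next, $c$ is an indeterminate and curves are taken over $\Qbar$. Let $F_N$ be the splitting field of $f_c^N(x)-a$ over $F_0=\Qbar(c)$. Let $X_N$ be the corresponding smooth projective curve, and put $n_N=[F_N:F_0]$. We call the roots the \textbf{pre-images of level $N$}. They form $2^{N-1}$ pairs $\pm y$, on which $V_N=\Gal(F_N/F_{N-1})$ acts by changes of sign.

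For a divisor $\Delta$ on $X_N$, let $\LL(\Delta)$ be its Riemann--Roch space and put $\|\Delta\|=\deg\Delta/n_N$. For a function, put $\|\phi\|=\deg\phi/n_N$. These quantities do not change under pull-back in the tower. Induction with $y^2=f_c(y)-c$ shows that all pre-images have the same polar divisor $H$, and that $2H$ is the polar divisor of $c$. In particular $\|y\|=1/2$.

We will also use the fact that a root $x_0$ of $f_{c_0}^M(x)-a$ has multiplicity $2^j$, where
\begin{equation}\label{Eq: multiplicity}
j=\#\{i: 0\leq i<M,\ f_{c_0}^i(x_0)=0\}.
\end{equation}

\begin{lem}\label{Lem: Inertia}
Let $\pp\in X_N$ be a zero of a pre-image of level $N$, and let $c_0=c(\pp)$. Suppose that $c_0$ is a new root of $P_N-a$, or that $0$ is periodic for $f_{c_0}$. Then the pre-images of level $N$ that vanish at $\pp$ have simple zeros there. The stabilizer of $\pp$ in $V_N$ is generated by an element that changes the signs of exactly these pre-images. If $c_0$ is new, they form a single pair.
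\end{lem}

\begin{proof}
Let $s$ be the number of $M\in\{1,\dots,N\}$ with $P_M(c_0)=a$. Each $i$ counted in \eqref{Eq: multiplicity} satisfies $P_{M-i}(c_0)=a$. So $j\leq s$ if $M=N$, and $j\leq s-1$ if $M<N$. For $M=N$ and $x_0=0$ we have $j=s$. Indeed, $s=1$ if $c_0$ is new, and in the periodic case $P_M(c_0)=P_N(c_0)$ forces the period to divide $N-M$. Moreover $c_0$ is a simple root of $P_N-a$; in the periodic case this follows from Lemma~\ref{Lem: New roots}(b), since $a$ is then an algebraic integer.

The field $\Qbar((c-c_0))$ has one extension of each degree, and every pre-image has $2$-power degree over it. By Hensel's lemma, the ramification index of $c$ is therefore at most $2^s$ at $\pp$, and at most $2^{s-1}$ at the image of $\pp$ on $X_{N-1}$. The Hensel factor of $f_c^N(x)-a$ belonging to $x_0=0$ is Eisenstein of degree $2^s$. So its roots are uniformizers at $\pp$, and $X_N\to X_{N-1}$ has ramification index $2$ there. The generator of the stabilizer must negate these uniformizers, and it must fix each pre-image of level $N$ whose value at $\pp$ is nonzero.
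\end{proof}

If $a=-1/4$ and $s^2=a-c$, the pre-images of level $2$ are $\pm s\pm1/2$, so $F_2=F_1$. This is the only degeneration of the Galois group. (For a generic base point, its maximality goes back to Odoni \cite{Odoni}.)

\begin{prop}\label{Prop: Involutions}
Let $y$ be a pre-image of level $N$, where $(a,N)\neq(-1/4,2)$. Write its divisor of zeros as $R_y+Z_y$, where $R_y$ is the part lying over the new roots of $P_N-a$. Then $\|Z_y\|=\eps_N/2$ and $R_y$ is reduced. The group $V_N$ contains an involution $\sigma_y$ that changes the sign of the pair $\pm y$ only, and $\sigma_y$ fixes each point of $R_y$. Consequently $n_N=2^{2^N-1}$ if $a\neq-1/4$, and $n_N=2^{2^N-3}$ if $a=-1/4$ and $N\geq2$.
\end{prop}

\begin{proof}
If $a=-1/4$, then $\eps_N=0$ and $Z_y=0$. Otherwise we may assume by induction that $\Gal(F_N/F_0)$ is transitive on the pairs of level $N$. The product of all pre-images of level $N$ is $P_N-a$. So the zeros of $y$ above a root of multiplicity $\mu$ have normalized degree $\mu/2^N$, and $\|Z_y\|=\eps_N/2$. In both cases $\eps_N<1$, so $R_y\neq0$, and Lemma~\ref{Lem: Inertia} gives the rest.
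\end{proof}

The splitting field over $k(c)$ has degree at most the stated value of $n_N$. It is therefore regular over $k$ and provides a model of $X_N$ over $k$.

A function negated by $\sigma_y$ has odd order at each point of $R_y$. This has a consequence that we use repeatedly:
\begin{equation}\label{Eq: parity}
\text{if $\phi\in\LL(\Delta)$, $\sigma_y\phi=-\phi$, and $\Delta$ has even multiplicities on $R_y$, then $\phi\in\LL(\Delta-R_y)$.}
\end{equation}
The condition on $\Delta$ holds for every divisor of the form $\Delta'+\sigma_y\Delta'$. Our first application is a version of the Castelnuovo argument in \cite[\S3]{FHIJMTZ}.

\begin{lem}\label{Lem: Gonality}
Every nonconstant $\phi\in F_N$ satisfies $\|\phi\|\geq\gamma_N$.
\end{lem}

\begin{proof}
Choose $M$ minimal with $\phi\in F_M$. If $M=0$, then $\|\phi\|\geq1$. Otherwise $\sigma_y\phi\neq\phi$ for some $y$ of level $M$. If $\Delta$ is the polar divisor of $\phi$, then $\phi-\sigma_y\phi$ is a nonzero element of $\LL(\Delta+\sigma_y\Delta-R_y)$. Hence $2\|\phi\|\geq\|R_y\|=(1-\eps_M)/2$.
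\end{proof}

\section{Abelian Varieties in $W_d(X_N)$}\label{Sec: Abelian}

Let $W_d(X_N)\subset\Pic^d(X_N)$ be the variety of effective divisor classes of degree $d$. By an \textbf{abelian translate} we mean a translate of an abelian subvariety of positive dimension.

\begin{thm}\label{Thm: No translates}
If $1\leq d<2^{2^N-1-m(a)}$, then $X_N$ has gonality greater than $d$, and $W_d(X_N)$ contains no abelian translate.
\end{thm}

The hypothesis forces $N\geq3$. It reads $d<n_N/16$ if $a\in\cA$, and $d<n_N/8$ otherwise. So the statement on gonality follows from Lemma~\ref{Lem: Gonality}. If $\Gamma\subset W_d$ is an abelian translate, then each $x\in\Gamma$ is the class of a unique effective divisor $\Delta_x$. For $L\in\Gamma+\Gamma$, the linear system $|L|$ contains all the divisors $\Delta_x+\Delta_{L-x}$, so the gonality is at most $2d$ \cite{AH,Frey}. By Lemma~\ref{Lem: Gonality} and Corollary~\ref{Cor: Numerical}, this proves the theorem when $a\in\cA$ or $a=-1/4$.

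For the rest of the section, assume that $m(a)=3$ and that the theorem fails. Choose a counterexample $\Gamma$ with $N$ minimal, and then with $d$ minimal. Write $X=X_N$ and $n=n_N$. Then $d<n/8$, and $\|R_y\|\geq3/8$ for every $y$ of level $N$.

\begin{lem}\label{Lem: Elliptic}
There is a map $\pi\colon X\to E$ of degree $d$ to an elliptic curve that does not factor through $X_{N-1}$. For each $y$ of level $N$, either $\pi\sigma_y=\pi$ or $\pi\sigma_y+\pi$ is constant.
\end{lem}

\begin{proof}
By the minimality of $d$, no point lies in every $\Delta_x$. So a general $\Delta_x$ avoids any given finite set, and the systems $|L|$ have no base points.

Suppose that every $\Delta_x$ is $V_N$-invariant. Then a general $\Delta_x$ is the pull-back of a divisor of degree $d'<n_{N-1}/8$ on $X_{N-1}$. The pull-back map on Picard varieties has finite kernel, so the inverse image of $\Gamma$ is a finite union of translates of an abelian variety of dimension at most $\dim\Gamma$. Its intersection with $W_{d'}(X_{N-1})$ dominates $\Gamma$, and hence contains an abelian translate. This contradicts the minimality of $N$.

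So some $\Delta_{x_0}$ is not invariant under some $\sigma=\sigma_y$. For general $x_1$, neither is $\Delta=\Delta_{x_0}+\Delta_{x_1}$. For $\phi,\psi\in\LL(\Delta)$, put
\[
[\phi,\psi]=\phi\cdot\sigma\psi-\psi\cdot\sigma\phi\in\LL(\Delta+\sigma\Delta-R_y).
\]
The divisor on the right has normalized degree less than $1/2-3/8=1/8$. By Lemma~\ref{Lem: Gonality}, all brackets lie in a space of dimension at most one. If $\phi$ has polar divisor exactly $\Delta$, then $[\phi,1]\neq0$. The identity $[\phi,1]\psi+[1,\psi]\phi+[\psi,\phi]=0$ now shows that $1$ and $\phi$ span $\LL(\Delta)$. Thus $|L|$ is a pencil for general $L\in\Gamma+\Gamma$.

The passage from pencils to an elliptic curve is known (compare \cite{AH} and \cite[\S3]{KV}); here is a short proof. Suppose that $\Delta_x$ and $\Delta_{x'}$ share a point. For general $L$, the members $\Delta_x+\Delta_{L-x}$ and $\Delta_{x'}+\Delta_{L-x'}$ of the pencil $|L|$ then coincide, while $\Delta_x$ is disjoint from $\Delta_{L-x'}$. Hence $x=x'$. So the incidence variety in $X\times\Gamma$ maps injectively to $X$ and onto $\Gamma$. It follows that $E=\Gamma$ is an elliptic curve, and that the incidence variety is the graph of a map $\pi$ of degree at most $d$.

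The fibers of a map of degree $d'$ to an elliptic curve form an abelian translate in $W_{d'}$. By minimality, every nonconstant map $X\to E$ has degree at least $d$, and $\pi$ does not factor through $X_{N-1}$. Finally, suppose $\pi\sigma_y\neq\pi$. The map $\pi-\pi\sigma_y$ vanishes on $R_y$, so it is nonconstant of degree at least $3n/8$. By the parallelogram law for the degree,
\[
\deg(\pi+\pi\sigma_y)\leq4d-3n/8<d,
\]
and so $\pi+\pi\sigma_y$ is constant.
\end{proof}

Thus $V_N$ acts on $E$, and we regard functions on $E$ as functions on $X$. Let $\pm y_1,\dots,\pm y_\ell$ be the pairs of level $N$ whose involutions act nontrivially, so that $\ell\geq1$. The involution $\sigma_{y_i}$ acts as a reflection $\iota_i\colon x\mapsto t_i-x$. Let $Q_i$ be the sum of the four fixed points of $\iota_i$, and abbreviate $R_i=R_{y_i}$ and $Z_i=Z_{y_i}$. Since $\|\pi^*Q_i\|=4d/n<1/2$, we have
\begin{equation}\label{Eq: S}
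\pi^*Q_i=R_i+S_i,\qquad S_i\geq0,\qquad\|S_i\|<\eps_N/2.
\end{equation}
In particular $\eps_N>0$. The $R_i$ are disjoint and $2\cdot\frac38>\frac12$, so the reflections $\iota_i$ are distinct.

Suppose that $\pp$ is a zero of some $y_i$ and that $0$ is periodic for $f_{c(\pp)}$. By Lemma~\ref{Lem: Inertia}, the product of the $\iota_j$ with $y_j(\pp)=0$ fixes $\pi(\pp)$. A product of two distinct reflections has no fixed point. Therefore
\begin{equation}\label{Eq: one or three}
\text{either $\pi(\pp)\in Q_i$, or at least three of $y_1,\dots,y_\ell$ vanish at $\pp$.}
\end{equation}

\begin{lem}\label{Lem: Two}
The case $\ell\geq2$ is impossible.
\end{lem}

\begin{proof}
The reflections commute, so $2t_i=2t_j$, and every $Q_i$ is stable under all of them. The points of $Q_i$ sum to $2t_i$ on $E$. So for $i\neq j$ there is a function $\phi_{ij}$ on $E$ with divisor $Q_i-Q_j$. Its orders at the fixed points show that it is negated by $\iota_i$ and $\iota_j$ and is fixed by the other reflections. Hence $h=\phi_{ij}y_j/y_i$ lies in $F_{N-1}$. Its divisor on $X$ is $S_i-S_j+Z_j-Z_i$.

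We claim that $h$ is constant. If $a\neq0$, then $\|h\|<\eps_N\leq\gamma_{N-1}$, and Lemma~\ref{Lem: Gonality} applies. Suppose $a=0$. Then $Z_i$ is reduced by Lemma~\ref{Lem: Inertia}. The polar divisor of $h$ is at most $S_j$ plus the sum of those $\pp\in Z_i$ with $y_j(\pp)\neq0$ and $\pi(\pp)\notin Q_i$. By \eqref{Eq: one or three}, at least six pre-images of level $N$ vanish at such a point. If $p$ is the exact period of $0$ under $f_{c(\pp)}$, the number that vanish is $2^{N/p}$, so $p\leq N/3$. Also $p\neq1$, because $y_j(\pp)\neq0$. Let $\nu_N'$ be the number of roots of $P_N$ whose period satisfies $2\leq p\leq N/3$. The part of $Z_i$ above each of them has normalized degree $2^{-N}$, so
\[
\|h\|<(\nu_N+\nu_N')/2^N.
\]
For $N=3,4,5,6$ the numerator is $1,2,1,6$. For $N\geq7$ it is at most $2\nu_N\leq2^{N-3}$. Thus $\|h\|<1/8$, and the claim follows again.

We may therefore take $\phi_{ij}=y_i/y_j$. Suppose $\ell=2$. Then $\|y_1/y_2\|=4d/n<1/2$, so $y_1$ and $y_2$ have a common zero $\pp$. By \eqref{Eq: multiplicity}, $0$ is periodic for $f_{c(\pp)}$. Lemma~\ref{Lem: Inertia} then says that $\iota_1\iota_2$ has a fixed point, which is absurd.

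Suppose $\ell\geq3$. The group generated by $\iota_1,\iota_2,\iota_3$ has order $8$. The functions $\phi_{13}^2$ and $\phi_{23}^2$ are invariant under it and have degree $8$ on $E$. So they have degree $1$ on the quotient, with the same pole. This gives a nontrivial relation with constant coefficients
\[
0=\sum_{i=1}^3\lambda_iy_i^2=\sum_{i=1}^3\lambda_i(\beta_i-c),
\]
where the $\beta_i=f_c(y_i)$ are distinct pre-images of level $N-1$. Comparing poles shows that $\sum\lambda_i=0$, and hence $\sum\lambda_i\beta_i=0$. One of the $\beta_i$, say $\beta_1$, is not the negative of another. Applying $\sigma_{\beta_1}$ gives $\lambda_1=0$, and then $\lambda_2=\lambda_3=0$, a contradiction.
\end{proof}

\begin{lem}\label{Lem: One}
The case $\ell=1$ is impossible.
\end{lem}

\begin{proof}
We drop the index $1$. If $a=0$, all zeros of $y$ are simple, and by \eqref{Eq: one or three} they lie in $\pi^*Q$. This contradicts $\|\pi^*Q\|<1/2$. So $a\neq0$.

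Write $E$ as $\omega^2=q(\rho)$ with $q$ a quartic, in such a way that $\iota$ fixes $\rho$ and negates $\omega$. Then $\rho^j/\omega\in\LL(Q)$ for $j=0,1,2$. The linearly independent functions
\[
u_j=y\rho^j/\omega\qquad(j=0,1,2)
\]
lie in $F_{N-1}$. By \eqref{Eq: S}, they belong to $\LL(H+S')$ for an effective divisor $S'$ on $X_{N-1}$ with $\|S'\|<\eps_N/2$. Since $\rho\in F_{N-1}$ and $\|\rho\|=2d/n<1/4$, we have $\gamma_{N-1}<1/4$. Corollary~\ref{Cor: Numerical}(b) now gives $N\geq4$ and
\begin{equation}\label{Eq: key}
\eps_N+\eps_{N-1}/2\leq\gamma_{N-2}\leq1/4.
\end{equation}

We work on $X_{N-1}$. Put $\beta=f_c(y)$, $\tau=\sigma_\beta$, and $S''=S'+\tau S'$. By \eqref{Eq: parity},
\[
\lambda_j:=(u_j-\tau u_j)/\beta\in\LL(S''+Z_\beta).
\]
Let $\beta'$ be any pre-image of level $N-1$, and put $\tau'=\sigma_{\beta'}$. The divisor $Z_\beta$ is $\tau'$-invariant and disjoint from $R_{\beta'}$. Applying \eqref{Eq: parity} again,
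\[
\lambda_j-\tau'\lambda_j\in\LL(S''+\tau'S''+Z_\beta-R_{\beta'}).
\]
This divisor has normalized degree less than $2\eps_N+\eps_{N-1}-1/2$, which is at most $0$ by \eqref{Eq: key}. So $\lambda_j$ is fixed by every $\tau'$ and lies in $F_{N-2}$. As $\|\lambda_j\|<\eps_N+\eps_{N-1}/2$, Lemma~\ref{Lem: Gonality} and \eqref{Eq: key} show that $\lambda_j$ is constant.

The $\lambda_j$ are not all zero, because $u_0^2\,q(u_1/u_0)=y^2=\beta-c$ is not fixed by $\tau$. Applying $\tau$ to $u_0u_2=u_1^2$ gives
\[
\lambda_2u_0-2\lambda_1u_1+\lambda_0u_2=(\lambda_0\lambda_2-\lambda_1^2)\beta,
\]
and the left side is nonzero. Hence $\beta/y$ is a function on $E$ lying in $\LL(Q)$, and $\|\beta/y\|<1/2$. So $\beta$ and $y$ have a common zero. At that point $c=\beta-y^2=0$, whence $a=f_0^N(0)=0$. This is a contradiction.
\end{proof}

Lemmas~\ref{Lem: Two} and~\ref{Lem: One} complete the proof of Theorem~\ref{Thm: No translates}.

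\section{The Arithmetic of Rational $3^{\mathrm{rd}}$ Pre-Images}\label{Sec: Third}

\begin{prop}\label{Prop: Lower}
For infinitely many $c\in k$, the field $k$ contains $m(a)$ pairs $\pm x$ of pre-images of $a$ of level at most $3$.
\end{prop}

The relevant curves of genus one appear in \cite{HHK}; the point is that their rank over $k$ is always positive. The idea of ruling out simultaneous torsion $2$-adically is taken from Stoll \cite{Stoll}.

\begin{lem}\label{Lem: Nontorsion}
Let $T$ be a point on an elliptic curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ over $\Qbar_2$. If $v(x(T)-x_0)<\min_iv(e_i-x_0)$ for some $x_0$, then $T$ has infinite order.
\end{lem}

\begin{proof}
Translate so that $x_0=0$. In the duplication formula the leading terms $x^4$ and $4x^3$ dominate, so $v(x(2T))=v(x(T))-2$. Now iterate.
\end{proof}

Recall that for a separable quartic, the curve $V^2=s^4+ps^2+qs+r$ is birational to
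\begin{equation}\label{Eq: resolvent}
y^2=x(x-p)^2-4rx+q^2.
\end{equation}
(Substitute $V=s^2+(p-x)/2$ and take the discriminant in $s$.) The cubic and the quartic have the same discriminant. For a product $(s^2+p_1s+p_0)(s^2+q_1s+q_0)$ whose factors have discriminants $\delta_1$ and $\delta_2$, the model becomes, after rescaling,
\begin{equation}\label{Eq: product}
y^2=\bigl(x+(p_1-q_1)^2\bigr)\bigl((x+\delta_1+\delta_2)^2-4\delta_1\delta_2\bigr).
\end{equation}
It has a rational point with $x=0$.

\begin{proof}[Proof of Proposition~\ref{Prop: Lower}]
Put $b=4a+1$. When $b\neq0$, set
\[
x_2=\frac{b-w^2}{4w},\qquad x_1=x_2+\frac{w-1}2,\qquad c=a-x_1^2.
\]
Then $f_c(x_1)=a$, $f_c(x_2)=x_1$, and
\begin{equation}\label{Eq: quartic}
16w^2(x_2-c)=w^4-8w^3+(8-2b)w^2+b^2.
\end{equation}

Suppose $m(a)=3$. We need the quartic \eqref{Eq: quartic} to be a square for infinitely many $w\in k$. Put $w=s+2$, apply \eqref{Eq: resolvent}, and replace $(x,y)$ by $(4x-8,8y)$. The result is
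\[
y^2=x(x+2)(x+b)+b^2.
\]
The cubic has discriminant $-b^2(256a^3+368a^2+104a+23)\neq0$. The doubles of the rational points $(-b,b)$, $(0,b)$, and $(-2,b)$ have $x$-coordinates
\[
\frac{b^2}4-1,\qquad -1-b,\qquad\Bigl(\frac2b-1\Bigr)^2+2-b.
\]
The roots of the cubic have valuation at least $\min(0,v(b))$, and positive valuation if $v(b)=1$. So Lemma~\ref{Lem: Nontorsion}, with $x_0=0$, applies to the first double if $v(b)<1$, to the second if $v(b)=1$, and to the third if $v(b)>1$.

Suppose $a\in\cA$. Let $C$ be the cover of the $w$-line given by $y_1^2=x_2-c$ and $y_2^2=-x_2-c$, which parameterizes four pairs of pre-images. It is a quotient of $X_3$, and its points over $w=\infty$ are rational. The quartic \eqref{Eq: quartic} now has a multiple root, and $w\mapsto b/w$ negates $x_2$ while fixing $c$. So $C$ is a biquadratic cover with at most four branch points, and its genus is at most one. It suffices to map $C$ onto an elliptic curve of positive rank.

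Let $c_0$ be the double root of $P_3-a$. It lies in $k$ because it is unique. Put $s=x_1$ and $s_0=P_2(c_0)$. Then $(y_1y_2)^2=P_2(a-s^2)-s$ has a double root at $s_0$, and comparing coefficients gives
\[
(y_1y_2)^2=(s-s_0)^2\Bigl((s+s_0)^2+\frac1{2s_0}\Bigr),\qquad b=4s_0^2-1-\frac1{s_0}.
\]
Since $x_2^2=s^2+s-a$, the curve $C$ maps onto $V^2=(s^2+s-a)\bigl((s+s_0)^2+1/(2s_0)\bigr)$. Here $\delta_1=b$, $\delta_2=-2/s_0$, and $p_1-q_1=1-2s_0$. The polynomial $P_3'=4c^3+6c^2+2c+1$ is irreducible over $\QQ$, so we may choose the $2$-adic embedding with $v(c_0)=-1$. Then $v(s_0)=v(b)=-2$. The roots $e_i$ of the cubic \eqref{Eq: product} satisfy
\[
e_1+b=4s_0-2-1/s_0,\qquad e_{2,3}+b=2/s_0\pm2\sqrt{-2b/s_0}.
\]
These numbers are distinct, with valuations $0,3/2,3/2$. By Lemma~\ref{Lem: Nontorsion} with $x_0=-b$, the point with $x=0$ has infinite order.

Finally, suppose $a=-1/4$, and put $c=a-s^2$. The three pairs of levels $1$ and $2$ are rational. Two further pairs, above $\pm(s+1/2)$, are rational on the curve
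\[
y_1^2=s^2+s+3/4,\qquad y_2^2=s^2-s-1/4.
\]
It has genus one and rational points at infinity, and by \eqref{Eq: product} it maps onto $y^2=(x+4)(x^2+16)$. The double of $(0,8)$ has $x=-3$, so Lemma~\ref{Lem: Nontorsion} applies once more.
\end{proof}

\section{The Arithmetic of Higher Pre-Images}\label{Sec: Higher}

We use the following theorem of Faltings \cite[Thm.~1]{Faltings}: a closed subvariety of an abelian variety over a number field has finitely many rational points if it contains no abelian translate over $\Qbar$. Its application to points of bounded degree is due to Harris and Silverman \cite{HS} and to Abramovich and Harris \cite{AH}.

\begin{proof}[Proof of Theorem~\ref{Thm: Galois}]
Let $d<2^{2^N-1-m(a)}$. By Theorem~\ref{Thm: No translates}, the map $\Sym^dX_N\to W_d(X_N)$ is injective, and $W_d(X_N)$ has finitely many points over any number field. So $X_N$ has only finitely many points of degree $d$ over $k$. If $f_c^N(x)-a$ is separable, then the points of $X_N$ above $c$ have residue field $k(c,f_c^{-N}(a))$. This proves the inequality. For the parameters of Proposition~\ref{Prop: Lower}, $m(a)$ of the $2^N-1$ square roots already lie in $k$. So equality holds for all but finitely many of them.
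\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Put $B_0=2^{\lfloor\log_2B\rfloor}$, $J=m(a)+\lfloor\log_2D\rfloor$, and $\mu=2B_0(J+1)-2$.

For the upper bound, take $N=\mu+1$. Discard the finitely many $c$ that violate Theorem~\ref{Thm: Galois} or make $f_c^N(x)-a$ inseparable. Let $K\ni c$ satisfy $[K:k]\leq D$. Consider the Galois orbits over $K$ in the tree of pre-images of levels $0,\dots,N$, where level $0$ is $\{a\}$. The inverse image of an orbit of size $o$ and level less than $N$ is either one orbit of size $2o$ or two orbits of size $o$. In the second case we say that the orbit \textbf{splits}. Each split orbit makes at least one square root redundant. So if $j$ orbits split, then
\[
2^{2^N-1-m(a)}\leq\bigl[K\bigl(f_c^{-N}(a)\bigr):k\bigr]\leq D\cdot2^{2^N-1-j},
\]
and hence $j\leq J$.

Consider an orbit of size $o\leq B_0$, and suppose that $i$ orbits split in the subtree rooted at it. We claim that at most $2B_0(i+1)-2o$ of the vertices strictly above it have degree at most $B$. We use descending induction on the level. The claim is trivial at level $N$, and also if $o=B_0$ and the orbit does not split. If $o<B_0$ and the orbit does not split, the count is at most $2o+2B_0(i+1)-4o$. If it splits, then $i=i_1+i_2+1$, where $i_1,i_2$ belong to the two orbits above it, and the count is at most $2o+2B_0(i_1+i_2+2)-4o$. This proves the claim.

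Applied to $\{a\}$, the claim shows that at most $\mu$ vertices of levels $1,\dots,N$ have degree at most $B$. A pre-image of degree at most $B$ and level at least $N$ would supply, through its forward orbit, one such vertex on each of these $N>\mu$ levels. So there is none, and $\#\Pre_B(c,K)\leq\mu$.

For the lower bound, take $c$ as in Proposition~\ref{Prop: Lower}. The rational pre-images contain a subtree with $m(a)$ pairs. Enlarge it $\lfloor\log_2D\rfloor$ times by adjoining the two pre-images of a leaf. The resulting tree generates a field $K$ with $[K:k]\leq D$. It has $2J$ vertices besides the root, and $J+1$ leaves. Above each leaf there are $2+4+\dots+B_0=2B_0-2$ pre-images of degree at most $B_0$ over $K$. This gives
\[
2J+(J+1)(2B_0-2)=\mu
\]
pre-images, of levels bounded independently of $c$. They are distinct unless $P_M(c)=a$ or $f_c^M(a)=a$ for some $M$ in this bounded range, which excludes only finitely many $c$.
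\end{proof}

\begin{remark}
The number of orbits on level $N$ in the preceding proof is $j+1$. So for each $N$ and all but finitely many $c$, the polynomial $f_c^N(x)-a$ has at most $\lfloor\log_2D\rfloor+m(a)+1$ irreducible factors over any field $K\supset k(c)$ with $[K:k]\leq D$.
\end{remark}

\begin{remark}\label{Rem: Chebyshev}
The roots of $f_{-2}^N$ are the numbers $2\cos(j\pi/2^{N+1})$ with $j$ odd. The real subfield of the $2^{N+2}$th cyclotomic field has degree $2^N$, and it contains all $2^{N+1}-2$ pre-images of the origin of level at most $N$. Hence
\[
\kappa_\QQ(1,D,0)\geq2^{\lfloor\log_2D\rfloor+1}-2>D-2,
\]
which exceeds $\bar\kappa_\QQ(1,D,0)$ for every $D\geq8$. The equality $\kappa=\bar\kappa$ found in \cite{FHS,Sano} is thus special to small degrees: $\bar\kappa$ grows logarithmically in $D$, while $\kappa$ grows at least linearly.
\end{remark}

\end{document}
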